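\documentclass[aps,pra,reprint,amsmath,amssymb,nofootinbib]{revtex4-1}
\usepackage[colorlinks=true,linkcolor=blue,urlcolor=blue,citecolor=blue]{hyperref}
\newcommand{\tr}{\text{tr}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Optimal upper bounds for quantum entropy production from entropy flux,
with and without memory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
How much entropy can a system have produced, given its initial state and the
entropy flux? When the flux is the change of a system observable, the known
answer comes from the maximum entropy principle and disregards whether the
maximizing state can be reached. We find the exact maximum for finite systems,
both for arbitrary dynamics of this class and for Markovian dynamics. The
Markovian result rests on a closed formula for the largest population that a
master equation can place on a set of levels: it is a thermomajorization
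bound averaged over exponentially distributed weights. The formula gives an
explicit bound on the entropy production for every initial state. This bound is
optimal unless three levels are populated in fully reversed order, in which case
the optimum is the largest of finitely many expressions of the same kind. The
gain over the maximum entropy bound can be arbitrarily large, as we show for a
maser-type system and a bosonic mode.
\end{abstract}
\maketitle

{\bf \emph{Introduction -}} Irreversibility in an open system is measured by the
entropy production \cite{Spohn,Esposito,Landi},
\begin{equation}\label{balance}
\Sigma=S(\rho(t))-S(\rho(0))+\Phi ,
\end{equation}
where $\rho(t)$ is the state of the system, $S$ is the von Neumann entropy and
$\Phi$ is the entropy flux to the reservoirs. The flux can often be read from a
current, whereas $S(\rho(t))$ calls for tomography. This motivates bounds on
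$\Sigma$ that do not involve the final state.

Salazar \cite{Salazar} considered processes for which
\begin{equation}\label{flux}
\Phi=\tr\{(\rho(t)-\rho(0))\ln\rho^*\}
\end{equation}
for a fixed state $\rho^*$, and proved
\begin{equation}\label{old}
\Sigma\le\Phi+S(\tau)-S(\rho(0)),
\end{equation}
where $\tau\propto(\rho^*)^{\alpha_0}$ and $\alpha_0$ is matched to the flux.
Later upper bounds need other input, such as transition rates, dynamical
activity or energy fluctuations \cite{NH23,NH26}, or the range of a fluctuating
quantity \cite{Limkumnerd,Guo}. To our knowledge, (\ref{old}) remains the best
bound in terms of $\Phi$, $\rho(0)$ and $\rho^*$. It does not ask, however,
whether the dynamics can take $\rho(0)$ to $\tau$.

In this paper we show that the same three ingredients give
\begin{equation}\label{main}
\Sigma\le\hat\Sigma:=\Phi+S(\sigma)-S(\rho(0)).
\end{equation}
The state $\sigma$ is proportional to $(\rho^*)^\alpha$ on each of several blocks
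of levels, with a common $\alpha$ and different prefactors. The blocks and
prefactors are obtained explicitly from the numbers
\begin{equation}\label{cap}
C(A)=\int_0^\infty\EE\min\{Y_A,Y_{B_\lambda}\}\,d\lambda,\quad
Y_A=\sum_{i\in A}\xi_i\pi_i .
\end{equation}
Here $\pi_i$ are the eigenvalues of $\rho^*$, $p_i$ are the initial populations,
$A$ is a set of levels and $B_\lambda=\{i:p_i>\lambda\pi_i\}$. For general
dynamics, $\xi_i=1$. For Markovian dynamics, the $\xi_i$ are independent
exponential variables of mean one, and $\EE$ is the average over them.

The bound (\ref{main}) never exceeds (\ref{old}). For general dynamics it is
optimal for every initial state. For Markovian dynamics it is smaller still, and
it is optimal whenever the ordering of the ratios $p_i/\pi_i$ contains no
reversed triple, as defined below. For the remaining initial states we obtain the
Markovian optimum as a finite maximum.

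With $\xi_i=1$, Eq.~(\ref{cap}) is the thermomajorization curve
\cite{Janzing,HO,LAP}. Meroi \emph{et al.}\ \cite{Meroi} recently showed that
these numbers define a polymatroid. Building on \cite{Veinott,Fujishige}, they
used a convex minorant to find the reachable diagonal state closest to a given
target. At fixed $\alpha$, our $\sigma$ for general dynamics is a case of their
construction, to which we add the flux constraint and the initial coherence.

The Markovian case, which includes the qubit and maser of \cite{Salazar}, lies
outside that theory. Lostaglio and Korzekwa \cite{LK} characterized the reachable
states by a search over sequences of two-level thermalizations. Optimal transfer
by pairwise averaging has been studied for equal weights \cite{HH,FR}, and
counterflow protocols appear in \cite{MP,CJK,FR}. Our main new tool is the
exponential formula (\ref{cap}). It solves the transfer problem for arbitrary
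weights, target sets and master equations, and requires no search.

We apply the results to a maser-type system, to states that are hotter than the
bath on every transition, and to a bosonic mode.

{\bf \emph{Formalism -}} A system of dimension $d$ and its reservoirs start in
$\rho(0)\otimes\rho_E$ and evolve under a unitary $U_t$. The entropy production is
$\Sigma=D(\rho_{SE}(t)\|\rho(t)\otimes\rho_E)$, where $D$ is the relative entropy.
It obeys (\ref{balance}) with $\Phi=-\tr\{(\rho_E(t)-\rho_E)\ln\rho_E\}$
\cite{Esposito,Landi}. As in \cite{Salazar}, we assume (\ref{flux}) and take
$\rho^*=\sum_i\pi_i|i\rangle\langle i|$ with distinct $\pi_i>0$. Then
\begin{equation}\label{sigmaD}
\Sigma=D(\rho(0)\|\rho^*)-D(\rho(t)\|\rho^*).
\end{equation}
We write $K=-\ln\rho^*$ and $v(A)=\sum_{i\in A}v_i$, and we identify probability
vectors with diagonal states. Infinite dimension is treated in Appendix C.

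We regard (\ref{flux}) as a property of the dynamics, valid for every
preparation. An identity that holds for only one $\rho(0)$ is not covered. For
$\rho(0)=\rho^*$, Eq.~(\ref{sigmaD}) gives $\Sigma=-D(\rho(t)\|\rho^*)\le0$. Since
$\Sigma\ge0$, both sides vanish, and
\begin{equation}\label{fixed}
U_t(\rho^*\otimes\rho_E)U_t^\dagger=\rho^*\otimes\rho_E .
\end{equation}
Conversely, (\ref{fixed}) implies (\ref{flux}) \cite{Landi}. By (\ref{fixed}), the
reduced map commutes with conjugation by $e^{iKu}$ for all real $u$. Averaging over
$u$, it commutes with dephasing in the basis $|i\rangle$. The final populations
$q_i=\langle i|\rho(t)|i\rangle$ therefore satisfy
\begin{equation}\label{T}
q=Tp,\qquad T\pi=\pi ,
\end{equation}
for a stochastic matrix $T$. We call these processes \emph{general}.

A process is \emph{Markovian} if it is generated by a time-dependent Lindbladian
that annihilates $\rho^*$ and commutes with $[K,\cdot\,]$ \cite{LK}. Its
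populations obey $\dot q=\Gamma(t)q$, where $\Gamma$ is a locally integrable rate
matrix with $\Gamma\pi=0$. Detailed balance is not assumed. In both classes we
admit limits of processes, such as complete relaxation to $\rho^*$. A bound is
\emph{optimal} if a process of the class attains it with the given $\rho(0)$,
$\rho^*$ and $\Phi$.

Complete relaxation has flux $\Phi_\infty=\tr\{(\rho(0)-\rho^*)K\}$. If
$\Phi=\Phi_\infty$ we set $\sigma=\rho^*$, and (\ref{main}) holds and is optimal by
(\ref{sigmaD}). Otherwise let $\eps_i=\mp\ln\pi_i$, with the upper sign for
$\Phi<\Phi_\infty$ and the lower sign for $\Phi>\Phi_\infty$. We label the levels
so that
\begin{equation}\label{label}
\eps_1>\eps_2>\dots>\eps_d,\qquad A_k:=\{1,\dots,k\}.
\end{equation}
The flux fixes the final mean of $\eps$,
\begin{equation}\label{ebar}
\langle\eps\rangle_q=\bar\eps:=\pm[\tr(\rho(0)K)-\Phi]>\langle\eps\rangle_\pi .
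\end{equation}

{\bf \emph{Population bounds -}} We first prove that, in each class,
\begin{equation}\label{popbound}
q(A)\le C(A)\quad\text{for every set }A .
\end{equation}
A \emph{ranking} of a vector $v\ge0$ is an ordering of the levels in which
$v_i/\pi_i$ is nonincreasing. Let $B_\lambda(v)=\{i:v_i>\lambda\pi_i\}$. For fixed
$\xi_i>0$, define
\begin{align}
N_A(v)&=\max\Big\{\sum_i m_i\xi_iv_i:\,0\le m_i\le1,\,
\sum_i m_i\xi_i\pi_i=Y_A\Big\}\nonumber\\
&=\int_0^\infty\min\{Y_A,Y_{B_\lambda(v)}\}\,d\lambda .\label{N}
\end{align}
To get the second line, write the objective as
$\int d\lambda\sum_{i\in B_\lambda(v)}m_i\xi_i\pi_i$. The integrand is at most the
minimum shown, with equality for all $\lambda$ if the levels are filled along a
ranking.

For general processes, take $\xi_i=1$. By (\ref{T}), the numbers
$m_i=\sum_{j\in A}T_{ji}$ are admissible in (\ref{N}). Hence
$q(A)=\sum_im_ip_i\le N_A(p)=C(A)$.

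For Markovian processes, take exponential $\xi_i$ and set $M_A=\EE N_A$, so that
$C(A)=M_A(p)$. The first line of (\ref{N}) shows that $M_A$ is sublinear and,
with $m$ the indicator of $A$, that $M_A(v)\ge v(A)$. It is thus enough to show
that $M_A$ cannot increase in time. Fix $A$ and define
\begin{equation}
g(B)=\EE\min\{Y_A,Y_B\},\qquad\theta(B)=\Pr(Y_B<Y_A).
\end{equation}
The exponential distribution enters through the following identity, proved in
Appendix A. For $i\notin B$,
\begin{equation}\label{incr}
\frac{g(B\cup\{i\})-g(B)}{\pi_i}=
\begin{cases}\theta(B),&i\in A,\\ \theta(B\cup\{i\}),&i\notin A.\end{cases}
\end{equation}
Since $\theta$ does not increase when its argument grows, the left side always
lies between $\theta(B\cup\{i\})$ and $\theta(B)$. Adding or removing levels one
at a time, we find
\begin{equation}\label{tangent}
g(Z)\le g(B)+\theta(B)\,[\pi(Z)-\pi(B)]
\end{equation}
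whenever $Z\supseteq B$ or $Z\subseteq B$.

Now let $T$ be stochastic, with $T\pi=\pi$ and all $T_{ii}\ge1/2$. Let $\pi_B$
equal $\pi$ on $B$ and vanish elsewhere, and put $z_i=(T\pi_B)_i/\pi_i\in[0,1]$.
For $i\in B$ we have $z_i\ge T_{ii}\ge1/2$. For $i\notin B$ we have
$1-z_i\ge T_{ii}\ge1/2$. Every level set $Z_\lambda=\{i:z_i>\lambda\}$ therefore
contains $B$ or is contained in it. Also $\int_0^1\pi(Z_\lambda)d\lambda=\pi(B)$,
because $T$ conserves probability. Equation (\ref{tangent}) then gives
\begin{equation}
M_A(T\pi_B)=\int_0^1g(Z_\lambda)\,d\lambda\le g(B).
\end{equation}
Any $v\ge0$ equals $\int_0^\infty\pi_{B_\lambda(v)}d\lambda$, so by sublinearity
\begin{equation}\label{mono}
M_A(Tv)\le\int_0^\infty g(B_\lambda(v))\,d\lambda=M_A(v).
\end{equation}
The propagator of a master equation over an interval has
$T_{ii}\ge\exp(-\int|\Gamma_{ii}|dt)$. It is therefore a product of matrices with
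$T_{ii}\ge1/2$. Thus $q(A)\le M_A(q)\le M_A(p)$, which proves (\ref{popbound}).

By Jensen's inequality, the Markovian $C(A)$ is at most the general one. It is
also easy to evaluate. Choose a ranking of $v$, and let $B^{(i)}$ be the set of
levels ranked above $i$. Each $B_\lambda(v)$ is an initial segment of the ranking,
so (\ref{incr}) gives
\begin{equation}\label{linear}
M_A(v)=\sum_ic_iv_i,\quad
c_i=\begin{cases}\theta(B^{(i)}),&i\in A,\\
\theta(B^{(i)}\cup\{i\}),&i\notin A.\end{cases}
\end{equation}
Each $c_i$ is a rational function of $\pi$, computable in $O(d^2)$ arithmetic
operations (Appendix A).

{\bf \emph{Existence and uniqueness -}} We now construct $\sigma$, in the same way
for both classes. Let
\begin{equation}
R_k=C(A_k),\qquad r_k=R_k-R_{k-1}.
\end{equation}
By (\ref{cap}), $R_k$ is nondecreasing with $R_0=0$ and $R_d=1$, so $r$ is a
probability vector. Applying (\ref{popbound}) to complete relaxation gives
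$R_k\ge\pi(A_k)$. Every probability vector satisfies
\begin{equation}\label{abel}
\langle\eps\rangle_v=\eps_d+\sum_{k<d}(\eps_k-\eps_{k+1})\,v(A_k).
\end{equation}
Hence $\bar\eps\le\langle\eps\rangle_r$ for any flux that can occur. Equality
forces $q=r$, and in that case we set $\sigma=r$.

For $\eta\ge0$, let $w_i=\pi_ie^{\eta\eps_i}=\pi_i^\alpha$, where
$\alpha=1\mp\eta$. Take the greatest convex minorant of the points
$(w(A_k),R_k)$, $k=0,\dots,d$. Its slope on the $k$th interval is \cite{Barlow}
\begin{equation}\label{slopes}
y_k=\max_{0\le a<k}\ \min_{k\le b\le d}\ \frac{R_b-R_a}{w(A_b)-w(A_a)} .
\end{equation}
Define
\begin{equation}\label{solution}
s_k=y_k\,\pi_k^{\alpha},
\end{equation}
so that $s(A_k)$ is the height of the minorant at $w(A_k)$. The minorant is
convex, passes through the two end points and bends only at data points.
Therefore $s$ is a probability vector, and
\begin{gather}
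s(A_k)\le R_k,\qquad0<y_1\le\dots\le y_d,\nonumber\\
y_k=y_{k+1}\ \text{ whenever }\ s(A_k)<R_k .\label{props}
\end{gather}
The blocks mentioned in the introduction are the runs of equal $y_k$. We show
that for $\bar\eps<\langle\eps\rangle_r$ exactly one $\eta$ solves
\begin{equation}\label{match}
\langle\eps\rangle_s=\bar\eps .
\end{equation}
We then set $\sigma=\sum_ks_k|k\rangle\langle k|$.

For existence, note that $s$ is continuous in $\eta$ by (\ref{slopes}). At
$\eta=0$ all points lie on or above the diagonal, so $s=\pi$. Next let
$\delta_k=R_k-s(A_k)$. If $\delta_k>0$, then (\ref{props}) gives
$s_{k+1}\le w_{k+1}/w_k$. As $\delta_k\le\delta_{k+1}+s_{k+1}$, in all cases
$\delta_k\le\delta_{k+1}+w_{k+1}/w_k$. Since $\delta_d=0$ and $w_{k+1}/w_k\to0$, we
get $s\to r$ as $\eta\to\infty$. Continuity now yields a solution of
(\ref{match}).

For uniqueness, we first show that every $s(A_k)$ is nondecreasing in $\eta$. Let
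$s$ and $s'$ belong to $\eta<\eta'$, and suppose that $s(A_k)>s'(A_k)$ on a
maximal nonempty run $a<k<b$. On this run $s'(A_k)<R_k$, so $y'_i$ is constant for
$a<i\le b$. Then $s_i/s_i'=(y_i/y_i')e^{(\eta-\eta')\eps_i}$ increases with $i$ in
that range. But maximality of the run gives $s_{a+1}>s'_{a+1}$ and $s_b<s'_b$, a
contradiction.

By this monotonicity and (\ref{abel}), two solutions of (\ref{match}) have the
same $s$. Some $k$ has $s(A_k)<R_k$, and there $s_k/s_{k+1}=w_k/w_{k+1}$, which
determines $\eta$.

{\bf \emph{Upper bound -}} Let $\rho$ be any state with populations $q$, and let
$s$ be given by (\ref{solution}) for any $\eta\ge0$. Then
\begin{equation*}
D(\rho\|\rho^*)-D(s\|\rho^*)=D(\rho\|s)+\sum_i(q_i-s_i)\ln\frac{s_i}{\pi_i}.
\end{equation*}
Insert $\ln(s_i/\pi_i)=\eta\eps_i+\ln y_i$ and sum by parts. The numbers
$\mu_k=\ln(y_{k+1}/y_k)\ge0$ vanish unless $s(A_k)=R_k$, so
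\begin{align}
D(\rho\|\rho^*)-D(s\|\rho^*)={}&D(\rho\|s)
+\eta\,[\langle\eps\rangle_q-\langle\eps\rangle_s]\nonumber\\
&+\sum_{k<d}\mu_k[R_k-q(A_k)].\label{identity}
\end{align}
Now take $\rho=\rho(t)$ and choose $\eta$ by (\ref{match}). Since
$\hat\Sigma=D(\rho(0)\|\rho^*)-D(\sigma\|\rho^*)$, Eqs.~(\ref{sigmaD}) and
(\ref{popbound}) give
\begin{equation}\label{gap}
\hat\Sigma-\Sigma=D(\rho(t)\|\sigma)+\sum_{k<d}\mu_k[R_k-q(A_k)]\ge0 .
\end{equation}
This proves (\ref{main}), with equality only for $\rho(t)=\sigma$. In the case
$\bar\eps=\langle\eps\rangle_r$, the bound follows from $S(\rho(t))\le S(q)=S(r)$.

The same argument shows that $\sigma$ has the largest entropy among states
obeying (\ref{ebar}) and $q(A_k)\le R_k$. The Markovian $\hat\Sigma$ is therefore
at most the general one. Moreover, $\ln\tau$ is affine in $K$, so (\ref{old})
exceeds $\hat\Sigma$ by exactly
\begin{equation}
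S(\tau)-S(\sigma)=D(\sigma\|\tau).
\end{equation}
The improvement is strict if and only if $\tau(A_k)>R_k$ for some $k$.

Finally, (\ref{identity}) shows that $D(\sigma\|\rho^*)$ is convex in $\bar\eps$
with slope $\eta$. Hence $d\hat\Sigma/d\Phi=1-\alpha$. The bound can thus be
integrated along a measured current, as in \cite{Salazar}, with the exponent now
given by (\ref{match}).

{\bf \emph{Saturation -}} To attain (\ref{main}) we dephase, take $p$ to $r$, and
take $r$ to $\sigma$. Dephasing belongs to both classes. It is generated by a
Lindbladian with diagonal jump operators, or by controlled phases with a
maximally mixed ancilla.

The step from $r$ to $\sigma$ is always Markovian, in line with
\cite{Perry,LK}. Let $\bar\eps(t)$ be Lipschitz and nonincreasing, with values in
a compact subset of $(\langle\eps\rangle_\pi,\langle\eps\rangle_r)$, and let $s(t)$
solve (\ref{match}). By monotonicity and (\ref{abel}), each $s(A_k)$ is Lipschitz
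and nonincreasing in time. While $s(A_k)=R_k$, set $\kappa_k=0$. Otherwise
(\ref{props}) gives
\begin{equation*}
\frac{s_k}{\pi_k}-\frac{s_{k+1}}{\pi_{k+1}}
=\frac{s_k}{\pi_k}\big[1-e^{-\eta(\eps_k-\eps_{k+1})}\big],
\end{equation*}
which is bounded away from zero, and we set
\begin{equation}\label{rates}
\kappa_k=\frac{-\,ds(A_k)/dt}{s_k/\pi_k-s_{k+1}/\pi_{k+1}}\ge0 .
\end{equation}
Then $s(t)$ solves the master equation with the bounded, detailed-balanced rates
$\Gamma_{k+1,k}=\kappa_k/\pi_k$ and $\Gamma_{k,k+1}=\kappa_k/\pi_{k+1}$. If all
$r_i>0$, the path may start at $r$ itself. Otherwise it may start arbitrarily
close to $r$, which suffices because stochastic maps contract the $\ell_1$
distance.

For general processes, $r$ is always reachable \cite{LAP}. Tile $[0,1]$ with
intervals $I_i$ of lengths $\pi_i$ along a ranking of $p$, and again with
intervals $J_j$ of lengths $\pi_j$ in the order $1,\dots,d$. The matrix
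$T_{ji}=|I_i\cap J_j|/\pi_i$ is stochastic, fixes $\pi$ and gives $(Tp)(A_k)=R_k$.
It is known \cite{Janzing,HO} that, for any stochastic $T$ with $T\pi=\pi$,
finite reservoirs and unitaries obeying (\ref{fixed}) take a diagonal state $v$
arbitrarily close to $Tv$. Applying this to both steps shows that
\emph{$\hat\Sigma$ is optimal for general processes, for every initial state}.

For Markovian processes we use two-level thermalizations. Each replaces $q_i/\pi_i$
and $q_j/\pi_j$ by their common value $(q_i+q_j)/(\pi_i+\pi_j)$. Suppose that $j$
is ranked immediately above $i$, and let $B$ be the set ranked above both. After
the thermalization, the ranking remains valid with $i$ and $j$ in either order.
By (\ref{linear}), the step conserves $M_A$ if $c_i=c_j$.

This is the case when $i\in A$ and $j\notin A$, since both coefficients equal
$\theta(B\cup\{j\})$. Thermalizing and exchanging such pairs brings $A$ to the top
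of the ranking, where $M_A(q)=q(A)$. So \emph{$C(A)$ is exactly the largest
population of $A$ under Markovian dynamics, for every $p$ and $A$}.

To reach $r$, we must conserve all $M_{A_k}$ at once. A \emph{reversed triple}
consists of three levels $l_1<l_2<l_3$, labeled as in (\ref{label}), that are
ranked in the order $l_3,l_2,l_1$. Suppose that some ranking of $p$ has none, that
is, it is a 321-avoiding permutation. Take $j$ immediately above $i$ with $j>i$,
and let $A=A_k$. There are three cases.
\begin{itemize}
\item If $i\le k<j$, then $c_i=c_j$ as shown above.
\item If $k<i$, no level $l<i$ is ranked below the pair, since $j,i,l$ would be
reversed. Hence $A\subseteq B$ and $c_i=c_j=0$.
\item If $k\ge j$, no level $l>j$ is ranked above the pair, since $l,j,i$ would be
reversed. Hence $B\cup\{j\}\subsetneq A$ and $c_i=c_j=1$.
\end{itemize}
Thermalizing and exchanging the pair thus conserves every $M_{A_k}$. It removes
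one inversion and creates none, so no reversed triple appears. After at most
$d(d-1)/2$ steps the ranking is $1,\dots,d$, and $q(A_k)=M_{A_k}(q)=R_k$. Therefore
\emph{$\hat\Sigma$ is optimal for Markovian processes whenever some ranking of $p$
has no reversed triple}. Appendix B gives the optimum in all other cases.

When $\bar\eps<\langle\eps\rangle_r$, the processes approximating these limits can
be given exactly the flux $\Phi$. We aim slightly above $\bar\eps$ and then relax
partially toward $\rho^*$, using a partial swap with a copy of $\rho^*$ or the
generator $\rho\mapsto\rho^*\tr\rho-\rho$. This lowers $\langle\eps\rangle$
continuously and cannot increase $D(\rho\|\rho^*)$.

{\bf \emph{Applications -}} A system prepared in a single level $m$ has a ranking
with no reversed triple. For $m\notin A$, Eq.~(\ref{cap}) becomes
\begin{equation}\label{pure}
C(A)=\begin{cases}
\min\{1,\pi(A)/\pi_m\},&\text{general},\\[2pt]
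1-\prod_{i\in A}(1+\pi_i/\pi_m)^{-1},&\text{Markovian},
\end{cases}
\end{equation}
where we used $\Pr(\xi_m\pi_m<Y_A)=1-\EE e^{-Y_A/\pi_m}$. For $m\in A$, $C(A)=1$.

\textit{1. Maser with an upper band--} Up to a constant, let $K$ have one level at
$-a$, one at $0$, and a narrow band of $N$ levels at $a$. We quote values in the
limit of zero bandwidth. For $N=1$ this is the field-free three-level maser
\cite{Scovil} studied in \cite{Salazar}, with $\beta_2\Delta_2=2\beta_1\Delta_1=2a$.
Assume $\nu:=Ne^{-a}<1/2$. The system starts in the middle level and the measured
flux is zero.

The lowest level and the band then have the same final population $u$, so
\begin{equation}
\Sigma\le f(u)=u\ln N-2u\ln u-(1-2u)\ln(1-2u).
\end{equation}
The function $f$ is concave, with maximum at $u_0=1/(2+N^{-1/2})$. By
(\ref{pure}), $u\le\nu$ for general processes and $u\le u_M:=1-(1+\nu/N)^{-N}$ for
Markovian ones. A uniformly filled band meets the remaining constraints, because
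$C(A_k)$ is concave in $k$. The three bounds are
\begin{equation}
\begin{array}{ll}
\text{Eq.~(\ref{old}):}&f(u_0)=\ln(1+2\sqrt N),\\
\text{general optimum:}&f(\min\{u_0,\nu\}),\\
\text{Markovian optimum:}&f(\min\{u_0,u_M\}).
\end{array}
\end{equation}
For $N=1$ and $e^a=10$ they are $1.10$, $0.64$ and $0.60$. For $N=1$ and
$a\to\infty$, the first stays at $\ln3$ while the others tend to zero. For large
$N$ at fixed $\nu$, they grow as $\frac12\ln N$, $\nu\ln N$ and
$(1-e^{-\nu})\ln N$. Both successive improvements are therefore unbounded.

\textit{2. States hotter than the bath--} Suppose that all $p_i>0$ and that
$p_i/\pi_i$ is nondecreasing in $-\ln\pi_i$. Use the labels for
$\Phi<\Phi_\infty$. Then $1,\dots,d$ is a ranking of $p$, and $r=p$ in both classes.
Define
\begin{equation}
\alpha_{\min}=\min_k\frac{\ln(p_{k+1}/p_k)}{\ln(\pi_{k+1}/\pi_k)}\le1 .
\end{equation}
For a thermal bath, this is the smallest inverse virtual temperature
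\cite{Brunner} in units of $\beta$. The ratios $p_k/\pi_k^\alpha$ are nondecreasing,
and hence $s=p$, exactly when $\alpha\le\alpha_{\min}$. Using (\ref{identity}) at
$\alpha=\alpha_{\min}$, we obtain for every flux
\begin{equation}\label{lin}
\Sigma\le\mathcal C+(1-\alpha_{\min})\Phi ,
\end{equation}
where $\mathcal C=S(p)-S(\rho(0))$ is the relative entropy of coherence
\cite{Baumgratz}. For $p\ne\pi$, these two constants are the value and slope of the
optimal bound at $\Phi=0^+$, so neither can be lowered. Equation (\ref{old}) starts
from $\mathcal C+D(p\|\tau)$ instead. The initial state in Fig.~1 of
\cite{Salazar} is of this type, with $D(p\|\tau)>0$.

For these states, let $\Phi(t)<\Phi_\infty$ be any nondecreasing Lipschitz record
with $\Phi(0)=0$. Dephasing followed by the rates (\ref{rates}) reproduces the
record and gives $\Sigma=\hat\Sigma$ at all $t>0$. Knowing the whole history of
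such a current cannot improve the bound.

\textit{3. Bosonic mode--} Let $\pi_n\propto x^n$ with $x=e^{-\beta\omega}$, and
let the mode start in the Fock state $|m\rangle$. Write $\Phi=\beta\omega\delta$ and
$h(z)=(z+1)\ln(z+1)-z\ln z$. Equation (\ref{old}) reads
$\Sigma\le\Phi+h(m-\delta)$, which diverges as $\ln m$.

By (\ref{pure}) and Appendix C, the population above level $m+j-1$ is at most
$x^j/(1-x)$. Summing over $j\ge1$ gives $\langle(n-m)_+\rangle\le x/(1-x)^2$, so
$\langle|n-m|\rangle\le\delta+2x/(1-x)^2$. A nonnegative integer variable of mean
$z$ has entropy at most $h(z)$, and the sign of $n-m$ adds at most $\ln2$. Thus
\begin{equation}
\Sigma\le\Phi+h\Big(\delta+\frac{2x}{(1-x)^2}\Big)+\ln2 ,
\end{equation}
independently of $m$.

{\bf \emph{Discussion -}} For finite systems whose flux is the change of an
observable, we have determined the largest entropy production compatible with
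the initial state and the flux. The maximizing state has a single effective
temperature, with its weight divided among blocks of levels according to how
much population can be moved. Absence of memory enters through the replacement
of $\pi_i$ by $\xi_i\pi_i$. The resulting monotones $M_A$ also give the exact
Markovian limit on the population of a ground state or any other set of levels.

The results have some limits. With reversed triples, our polynomial-time bound is
valid but need not be optimal, and the exact formula involves a search. In
infinite dimension we prove the inequalities but not their optimality. The
optimal protocols use time-dependent rates, so a fixed generator may obey a
stronger bound. We do not treat the variant in \cite{Salazar} where the flux
rate is the observable, which was used there for a detuned squeezed bath.

{\bf \emph{Appendix A -}} We prove (\ref{incr}). For a real number $u$
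independent of $\xi_i$, direct integration gives
\begin{equation}\label{expo}
\EE\min\{u_+,\pi_i\xi_i\}=\pi_i\Pr(\pi_i\xi_i<u),
\end{equation}
where $u_+=\max\{u,0\}$. If $i\notin A$, adding $i$ to $B$ increases
$\min\{Y_A,Y_B\}$ by $\min\{(Y_A-Y_B)_+,\pi_i\xi_i\}$. By (\ref{expo}), the mean
increase is $\pi_i\theta(B\cup\{i\})$.

If $i\in A$, let $A'=A\setminus\{i\}$. The increase is then
$\pi_i\xi_i-\min\{(Y_B-Y_{A'})_+,\pi_i\xi_i\}$. Its mean is
$\pi_i[1-\Pr(Y_A<Y_B)]=\pi_i\theta(B)$, since a tie has probability zero.

To evaluate $P(A,B)=\Pr(Y_B<Y_A)$, first remove the levels common to $A$ and $B$.
For $i\in A$ and $j\in B$, the memoryless property gives
\begin{equation}
P(A,B)=\frac{\pi_iP(A,B\setminus\{j\})+\pi_jP(A\setminus\{i\},B)}{\pi_i+\pi_j},
\end{equation}
with $P(\emptyset,B)=0$ and $P(A,\emptyset)=1$ for $A\ne\emptyset$. Removing levels
in a fixed order requires $O(d^2)$ evaluations.

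{\bf \emph{Appendix B -}} A \emph{path} $\gamma$ is a finite sequence of orderings
that starts at a ranking of $p$ and proceeds by exchanges of neighbors. Let
$r^\gamma$ result from $p$ by thermalizing the exchanged pairs in turn. The last
ordering of $\gamma$ is a ranking of $r^\gamma$.

Consider the paths that repeat no ordering, end at $1,\dots,d$ and have
$\langle\eps\rangle_{r^\gamma}\ge\bar\eps$. For each of them
$r^\gamma(A_k)\ge\pi(A_k)$, so we can build $\sigma^\gamma$ from
(\ref{slopes})--(\ref{match}) with $R_k=r^\gamma(A_k)$. The optimal Markovian bound,
for every initial state, is
\begin{equation}\label{exact}
\Sigma\le\Phi-S(\rho(0))+\max_\gamma S(\sigma^\gamma).
\end{equation}
Each $\sigma^\gamma$ is reached through $r^\gamma$ with the rates (\ref{rates}), so
only the inequality needs proof. The reduction to paths is due to \cite{LK}, and
we recall the argument.

Say that $v$ \emph{dominates} $v'$ along a common ranking if every partial sum of
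$v$ along it is at least that of $v'$. We use two facts.

(a) If $v'=Tv$ with $T$ as in (\ref{T}), then $v$ dominates $v'$ along any common
ranking. Indeed, for an initial segment $A$ and $\xi_i=1$, we have
$v'(A)\le N_A(v)=v(A)$.

(b) Thermalizing and exchanging the same neighbors in $v$ and $v'$ preserves
domination. Only one partial sum changes, and it becomes a convex combination of
the two adjacent ones with weights that depend only on $\pi$.

By (a) and (b), deleting a loop from a path cannot lower the final partial sums.
Let $\mathcal D$ be the set of vectors dominated by some $r^\gamma$ along the last
ordering of $\gamma$. Finitely many paths suffice, so $\mathcal D$ is closed. Any
ranking of $v\in\mathcal D$ can serve as the last ordering. This follows from (b),
since two rankings of $v$ are connected by exchanges of tied neighbors, which
leave $v$ unchanged.

If $q(t)\in\mathcal D$, then for all sufficiently small $h>0$ every ranking of
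$q(t+h)$ is a ranking of $q(t)$. Hence $q(t+h)\in\mathcal D$ by (a). As
$p\in\mathcal D$ and $\mathcal D$ is closed, Markovian trajectories and their
limits stay in $\mathcal D$.

Now take the final populations $q$. Thermalize and exchange inverted neighbors
until the ranking is $1,\dots,d$. Each step moves population toward larger
$\eps$ and cannot increase the relative entropy to $\pi$. The result
$q'\in\mathcal D$ satisfies $\langle\eps\rangle_{q'}\ge\bar\eps$ and
$D(q'\|\pi)\le D(\rho(t)\|\rho^*)$. It also satisfies $q'(A_k)\le r^\gamma(A_k)$ for
one of the paths in (\ref{exact}).

Equation (\ref{identity}) gives $D(q'\|\pi)\ge D(\sigma^\gamma\|\rho^*)$. (If
$\bar\eps=\langle\eps\rangle_{r^\gamma}$, then $q'=r^\gamma=\sigma^\gamma$.) Together
with (\ref{sigmaD}), this proves (\ref{exact}).

{\bf \emph{Appendix C -}} The proof of (\ref{popbound}) also applies to countably
many levels. The sums $Y_A$ converge almost surely. Equation (\ref{tangent})
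extends to infinite sets because $|g(Z)-g(Z')|\le\pi(Z\triangle Z')$. The Markovian
version therefore holds for bounded rates, and for any master equation whose
solutions are $\ell_1$ limits of such evolutions.

Assume that $\bar K=\tr(\rho(0)K)-\Phi$ is finite. Choose $\alpha$ with
$\tr(\rho^*)^\alpha<\infty$, finitely many sets $F_j$ with projectors $\Pi_j$, and
numbers $\mu_j\ge0$. The relative entropy of $\rho(t)$ to the state proportional
to $(\rho^*)^\alpha e^{-\sum_j\mu_j\Pi_j}$ is nonnegative. Combined with
(\ref{popbound}), this gives
\begin{align}
\Sigma\le{}&\Phi-S(\rho(0))+\alpha\bar K+\sum_j\mu_jC(F_j)\nonumber\\
&+\ln\tr\big[(\rho^*)^\alpha e^{-\sum_j\mu_j\Pi_j}\big].\label{dual}
\end{align}
In finite dimension, $F_k=A_k$ and $\mu_k=\ln(y_{k+1}/y_k)$ reproduce
(\ref{main}). In any dimension, $\mu_j=0$ and $\alpha=\alpha_0$ reproduce
(\ref{old}), and the derivative with respect to $\mu_j$ at that point is
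$C(F_j)-\tau(F_j)$. So (\ref{dual}) improves strictly on (\ref{old}) whenever
$\tau$ violates one of the inequalities (\ref{popbound}).

\begin{thebibliography}{99}
\bibitem{Spohn} H. Spohn, J. Math. Phys. {\bf 19}, 1227 (1978).
\bibitem{Esposito} M. Esposito, K. Lindenberg, and C. Van den Broeck, New J. Phys.
{\bf 12}, 013013 (2010).
\bibitem{Landi} G. T. Landi and M. Paternostro, Rev. Mod. Phys. {\bf 93}, 035008
(2021).
\bibitem{Salazar} D. Salazar, \emph{Upper bound for quantum entropy production from
entropy flux}, arXiv:2203.14766.
\bibitem{NH23} T. Nishiyama and Y. Hasegawa, \emph{Upper bound for entropy
production in Markov processes}, arXiv:2306.15251.
\bibitem{NH26} T. Nishiyama and Y. Hasegawa, \emph{Anisotropic information geometry
of entropy production}, arXiv:2609.29385.
\bibitem{Limkumnerd} S. Limkumnerd, \emph{Path-extrema upper bounds on mean entropy
production}, arXiv:2605.17074.
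\bibitem{Guo} X.-K. Guo and Z. Huang, \emph{Jensen-Mercer two-sided bounds for
entropy production rate}, arXiv:2610.34112.
\bibitem{Janzing} D. Janzing, P. Wocjan, R. Zeier, R. Geiss, and Th. Beth, Int. J.
Theor. Phys. {\bf 39}, 2717 (2000).
\bibitem{HO} M. Horodecki and J. Oppenheim, Nat. Commun. {\bf 4}, 2059 (2013).
\bibitem{LAP} M. Lostaglio, \'A. M. Alhambra, and C. Perry, Quantum {\bf 2}, 52
(2018).
\bibitem{Meroi} F. Meroi, C. Massri, M. Losada, G. Bellomo, and G. M. Bosyk,
\emph{Population capacity and the geometry of thermomajorization},
arXiv:2610.35433.
\bibitem{Veinott} A. F. Veinott, Manage. Sci. {\bf 17}, 547 (1971).
\bibitem{Fujishige} S. Fujishige, Math. Oper. Res. {\bf 5}, 186 (1980).
\bibitem{LK} M. Lostaglio and K. Korzekwa, Phys. Rev. A {\bf 106}, 012426 (2022).
\bibitem{HH} O. H\"aggstr\"om and T. Hirscher, \emph{Water transport on graphs},
arXiv:1504.03978.
\bibitem{FR} T. Fritz and N. Rivera, \emph{Dynamics from iterated averaging},
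arXiv:2508.21416.
\bibitem{MP} E. G. Mishchenko and P. F. Pshenichka, \emph{Reversible temperature
exchange upon thermal contact}, arXiv:1702.08845.
\bibitem{CJK} J. Czartowski, A. de Oliveira Junior, and K. Korzekwa, PRX Quantum
{\bf 4}, 040304 (2023).
\bibitem{Barlow} R. E. Barlow, D. J. Bartholomew, J. M. Bremner, and H. D. Brunk,
\emph{Statistical Inference under Order Restrictions} (Wiley, 1972).
\bibitem{Perry} C. Perry, P. \'Cwikli\'nski, J. Anders, M. Horodecki, and
J. Oppenheim, Phys. Rev. X {\bf 8}, 041049 (2018).
\bibitem{Scovil} H. E. D. Scovil and E. O. Schulz-DuBois, Phys. Rev. Lett. {\bf 2},
262 (1959).
\bibitem{Brunner} N. Brunner, N. Linden, S. Popescu, and P. Skrzypczyk, Phys. Rev.
E {\bf 85}, 051117 (2012).
\bibitem{Baumgratz} T. Baumgratz, M. Cramer, and M. B. Plenio, Phys. Rev. Lett.
{\bf 113}, 140401 (2014).
\end{thebibliography}

\end{document}
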